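\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LB}{\mathit{LB}}

\begin{document}

\title{\bf A short proof of the competitive scheme for\\ online makespan scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ye and Zhang showed that for the online over list problem
$P||C_{max}$ one can compute, in time polynomial in the number $m$ of
machines, an algorithm whose competitive ratio is within a factor
$1+\epsilon$ of the best possible. They also showed that polynomially
many jobs let an adversary force the optimal ratio up to $O(\epsilon)$.
We give a short, self-contained proof of both statements. It uses a
finite game in which the adversary may either release an integer job or
halve all recorded numbers. One invariant links the game to real
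schedules, and it serves both players. As a by-product, the exponent of
$m$ drops from $2^{O(\epsilon^{-2}\log^2(1/\epsilon))}$ to
$O(\epsilon^{-2})$.

\bigskip
\noindent{\bf Keywords:} Online scheduling; Competitive ratio
approximation scheme; Safety game.
\end{abstract}

\section{Introduction}

A {\em competitive ratio approximation scheme}, or {\em competitive
scheme}, produces for each $\epsilon>0$ an online algorithm that loses at
most a factor $1+\epsilon$ against the best online algorithm. The notion
is due to G\"unther, Maurer, Megow and Wiese~\cite{GMMW}, who obtained
such schemes for jobs arriving over time.

In the over list version of $P||C_{max}$, jobs of positive size arrive
one by one. Each must be put irrevocably on one of $m\ge2$ identical
machines before the next is seen. The competitive ratio of a
deterministic algorithm is the supremum, over all lists, of its makespan
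$C_{max}$ divided by the offline optimum $\OPT$. Let $\rho^*=\rho^*(m)$
be the infimum of these ratios. List scheduling has ratio
$2-1/m$~\cite{Graham}, which is optimal for $m\le3$~\cite{FKT}, but
$\rho^*$ is unknown already for $m=4$~\cite{Janke}. For large $m$ the
best upper bound is about $1.9201$~\cite{FW}, and the lower bound
$1.88$~\cite{Rudin} was recently raised to $1.887111$~\cite{XT}.

Chen, Ye and Zhang~\cite{CYZ} (see also~\cite{CYZ15}) gave a competitive
scheme for this problem with running time $m^{\Lambda}$, where
$\Lambda=2^{O(\epsilon^{-2}\log^2(1/\epsilon))}$, together with a nearly
optimal adversary that releases polynomially many jobs. Their proof
records the job types on every machine, and most of its length goes into
following these records through changes of scale. Independently, Megow
and Wiese~\cite{MW} gave a scheme for constant $m$, which enumerates all
maps from classes of configurations to machines. For bin stretching,
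where $\OPT$ is known and the scale never changes, Lhomme, Catusse and
Brauner~\cite{LCB} proved that the values of certain integer games
converge to the optimal ratio for each fixed $m$.

We reprove the result of~\cite{CYZ} for $P||C_{max}$, with $m$ part of
the input. Both the time to construct the algorithm and the number of
jobs needed by the adversary become $m^{O(1/\epsilon^2)}$
(Theorem~\ref{th:main}). The proof relies on no outside result.

\paragraph{General Ideas}
We measure sizes in a unit $u$ and round down. A state holds the rounded
machine loads and the multiset of rounded big jobs. It does not say where
any job is, since the loads give the makespan, while the big jobs and the
total load give the optimum.

The main simplification is that the game has no rule for choosing the
scale. The adversary may double $u$ whenever it likes, as a move of its
own. It wins only when the state certifies a large ratio after allowing
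for all rounding errors, so a badly chosen unit cannot give a false lower
bound. A release therefore never triggers a rescaling, a huge job is just
several doublings followed by an ordinary job, and states that differ
only in scale need not be identified. This removes the case analyses
of~\cite[Appendices A--D]{CYZ}. Nor do errors build up across scales,
because each doubling halves the old error when it is measured in the new
unit.

Several ingredients are borrowed. The plan of solving a finite scale-free
game, and of bounding the adversary by the number of states, is that
of~\cite{CYZ}. Finite games were used earlier to search for lower
bounds~\cite{GRTW}, and states made of loads and a multiset of items are
usual in bin stretching~\cite{GBK,BSSV}. Rounding big jobs to a grid and
adding small jobs greedily comes from the offline scheme of Hochbaum and
Shmoys~\cite{HS}. Our rule for small jobs is a variant of the lazy
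scheduling of~\cite{CYZ}, and related devices appear in~\cite{MW,LCB}.
The game is solved by the standard elimination procedure for safety
games.

\section{Rounding Schedules}

Given $0<\epsilon\le1$, let $k=\lceil 53/\epsilon\rceil$ and $N=k^2$.

We use Graham's observation~\cite{Graham} that a job put on a least
loaded machine starts no later than the average load. Let $\LB$ be the
larger of the average load and the largest job. Then list scheduling has
makespan at most $2\LB$. Hence $\LB\le\OPT\le2\LB$, and list scheduling
is $2$-competitive.

A {\em state} is a pair $s=(\ell,B)$, where $\ell=(\ell_1,\dots,\ell_m)$
is a vector of nonnegative integers and $B$ is a finite multiset of
integers, each at least $k$. Consider a real schedule $S$ with loads
$L_1,\dots,L_m$, and a unit $u>0$. Call a job $p$ {\em big} if $p\ge ku$
and {\em small} otherwise. We say that $s$ {\em describes $S$ in unit
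$u$} if $B$ consists of the numbers $\lfloor p/u\rfloor$, one for each
big job $p$ of $S$, and
\begin{equation}\label{eq:inv}
\ell_i\ \le\ L_i/u\ \le\ (1+1/k)\,\ell_i+2k\qquad\text{for all }i.
\end{equation}
The state $s_0=(0,\emptyset)$ describes the empty schedule in every unit.

There are two operations on states. To form $s+_i a$, add the integer $a$
to $\ell_i$, and insert $a$ into $B$ if $a\ge k$. To form $s/2$, replace
each entry $x$ of $\ell$ and of $B$ by $\lfloor x/2\rfloor$, and then
delete from $B$ the entries below $k$.

\begin{lemma}\label{le:update}
Let $s$ describe $S$ in unit $u$. Write $S+_i p$ for $S$ with a new job
$p$ on machine $i$.
\begin{itemize}
\item[(a)] $s/2$ describes $S$ in unit $2u$.
\item[(b)] If $p$ is big or $p=u$, then $s+_i\lfloor p/u\rfloor$
describes $S+_i p$ in unit $u$.
\item[(c)] If $L_i/u\ge\ell_i+1$, then $s+_i1$ describes $S$ in unit $u$.
\item[(d)] If $L_i/u<\ell_i+1$ and $p$ is small, then $s$ describes
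$S+_i p$ in unit $u$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $\lfloor\lfloor p/u\rfloor/2\rfloor=\lfloor p/(2u)\rfloor$,
and this is at least $k$ exactly when $p$ is big in unit $2u$. So the new
multiset is correct. The new loads $\ell_i'=\lfloor\ell_i/2\rfloor$
satisfy
$$\ell_i'\le L_i/(2u)\le(1+1/k)(\ell_i'+1/2)+k\le(1+1/k)\,\ell_i'+2k.$$

(b) The number $a=\lfloor p/u\rfloor$ enters $B$ exactly when $p$ is big.
It satisfies $a\le p/u\le(1+1/k)a$, which we add to~\eqref{eq:inv}.

(c) $B$ is unchanged. The new lower bound in~\eqref{eq:inv} is the
hypothesis, and the upper bound only grows.

(d) The big jobs are unchanged, and $L_i/u$ grows to less than
$\ell_i+1+k$.
\end{proof}

We estimate the optimum from a state by
$$H(s)=\max\Big\{\frac1m\sum_i\ell_i,\ \OPT(B)\Big\},$$
where $\OPT(B)$ is the optimal makespan of the jobs $B$ on $m$ machines.

\begin{lemma}\label{le:opt}
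Let $s$ describe $S$ in unit $u$, and let $\OPT$ be the optimum for the
jobs of $S$. Then $H(s)\le\OPT/u$. If $H(s)\le N$, then also
$\OPT/u\le H(s)+4k$.
\end{lemma}
\begin{proof}
Scale so that $u=1$, and write $H=H(s)$. The first claim holds because
$s$ overestimates neither a load nor a big job. Now let $H\le N$, so that
$(1+1/k)H\le H+k$. Each big job is at most $1+1/k$ times its entry in
$B$, so the big jobs can be scheduled with makespan at most $H+k$. Add
the small jobs by list scheduling. By~\eqref{eq:inv} the average load
never exceeds $H+3k$, so each small job ends by time $H+4k$.
\end{proof}

\section{Building a Game Graph}

Call a state {\em feasible} if $H(s)\le N$. The game is played on the
feasible states, starting from $s_0$. In each round the adversary picks a
move, and the scheduler picks one of its outcomes as the next state.
There are two kinds of moves at a state $s$.
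\begin{itemize}
\item {\em Halve.} The only outcome is $s/2$. It is feasible since
$H(s/2)\le H(s)$, and this move is always available.
\item {\em Release $a$}, where $a\in\{1\}\cup\{k,\dots,N\}$. The outcomes
are $s+_1a,\dots,s+_ma$. They all have the same value of $H$, and the
move is available if they are feasible.
\end{itemize}
Fix a target ratio $r\in[0,2]$. A state is {\em safe} if it is feasible
and
\begin{equation}\label{eq:safe}
\max_i\ell_i\ \le\ r\,(H(s)+4k).
\end{equation}
The scheduler wants to stay in safe states forever.

Two states have the same {\em type} if they differ by a permutation of
the machines. We count the safe types. A safe state has
$\max_i\ell_i\le2N+8k\le3N$. Its loads are thus given, up to order, by
the number of machines with each load $1,\dots,3N$, which leaves at most
$(m+1)^{3N}$ choices. By feasibility, $B$ has at most $mN/k$ entries,
none above $N$. The number of multisets with at most $mN$ entries from
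$\{1,\dots,N\}$ is
\begin{equation}\label{eq:count}
\binom{mN+N}{N}\le\big(e(m+1)\big)^N\le(m+1)^{2N}.
\end{equation}
So the number of safe types is at most
$$K=(m+1)^{5N}=m^{O(1/\epsilon^2)}.$$

\section{Solving the Game}

We can now state the main theorem. For the time bounds, job sizes are
rational numbers written in binary.

\begin{theorem}\label{th:main}
Given $m\ge2$ and $0<\epsilon\le1$, one can compute in time
$m^{O(1/\epsilon^2)}$ a number $\rho$ and an online algorithm $A$ for
$P||C_{max}$ on $m$ machines with the following properties.
\begin{itemize}
\item[1.] For every deterministic online algorithm there is a list of at
most $K$ jobs on which its makespan exceeds $\rho\cdot\OPT$.
\item[2.] $A$ has competitive ratio at most $\rho+\epsilon$. Once
constructed, it runs in time polynomial in $m$, $1/\epsilon$ and the
encoding length of the list.
\end{itemize}
In particular $\rho\le\rho^*\le\rho+\epsilon$, and the competitive ratio
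of $A$ is at most $(1+\epsilon)\rho^*$.
\end{theorem}

We first decide who wins the game for the target $r$. We then turn a win
of either player into a strategy for the real problem.

\subsection{Bounding the number of rounds}

Let $W_0$ be the set of safe states, and let
$$W_{t+1}=\{s\in W_t:\ \text{every move available at $s$ has an outcome
in }W_t\}.$$

\begin{lemma}\label{le:stable}
Every move available at a state of $W_K$ has an outcome in $W_K$.
\end{lemma}
\begin{proof}
By symmetry each $W_t$ is a union of safe types, so the chain
$W_0\supseteq W_1\supseteq\cdots$ has at most $K$ strict steps. Once two
consecutive sets agree, the chain is constant. Hence $W_{K+1}=W_K$.
\end{proof}

\subsection{The strategy of the adversary}

\begin{lemma}\label{le:adv}
If $s_0\notin W_K$, then every deterministic online algorithm has
$C_{max}>r\cdot\OPT$ on some list of at most $K$ jobs.
\end{lemma}
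\begin{proof}
Suppose that a feasible state $s\notin W_t$ describes the algorithm's
current schedule in some unit $u$. We show by induction on $t$ that at
most $t$ further jobs force $C_{max}>r\cdot\OPT$. The lemma is the case
$s=s_0$, $u=1$, $t=K$.

If $t=0$, then $s$ violates~\eqref{eq:safe}. By~\eqref{eq:inv} and
Lemma~\ref{le:opt},
$$C_{max}\ \ge\ u\max_i\ell_i\ >\ r\,u\,(H(s)+4k)\ \ge\ r\cdot\OPT.$$
Let $t\ge1$. By induction we may assume $s\in W_{t-1}$, so some available
move has no outcome in $W_{t-1}$. If this move is {\em halve}, we double
$u$. If it is {\em release $a$}, we give the algorithm a job of size
$au$. By Lemma~\ref{le:update}(a,b), wherever the job is put, the
schedule is now described by an outcome of the move. This outcome is
feasible and lies outside $W_{t-1}$, so induction applies.
\end{proof}

\subsection{The strategy of the scheduler}

\begin{lemma}\label{le:alg}
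If $s_0\in W_K$, then there is an online algorithm with competitive ratio
at most $r+52/k$.
\end{lemma}
\begin{proof}
The algorithm keeps a unit $u$ and a state $s\in W_K$ that describes its
schedule in unit $u$. It starts with $s=s_0$ and $u=p_1/N$, where $p_1$
is the first job. To {\em play} an available move means to replace $s$ by
an outcome in $W_K$, which exists by Lemma~\ref{le:stable}. When a job
$p$ arrives, let $\LB$ and $\OPT$ refer to all jobs seen so far,
including $p$, and do the following.
\begin{enumerate}
\item While $Nu<2\LB$, play {\em halve} and double $u$.
\item If $p$ is now big, play {\em release $\lfloor p/u\rfloor$}, and put
$p$ on the machine used by the chosen outcome.
\item If $p$ is small, play {\em release $1$} for as long as all machines
satisfy $L_i/u\ge\ell_i+1$, leaving the real schedule as it is. Then put
$p$ on a machine with $L_i/u<\ell_i+1$.
\end{enumerate}
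By Lemma~\ref{le:update}, the state describes the schedule after each of
these operations, whichever outcome is chosen.

The first job causes a doubling, and $\LB$ never decreases. So after
Step~1 we always have $2\LB\le Nu<4\LB$, and therefore
\begin{equation}\label{eq:unit}
\OPT\ \le\ Nu\ \le\ 4\,\OPT.
\end{equation}
It follows that all the releases are available. Indeed $p/u\le N$, and
each outcome describes a schedule of jobs already seen, so it has
$H\le\OPT/u\le N$ by Lemma~\ref{le:opt}. The loop in Step~3 ends within
$mN$ rounds, since each round increases $\sum_i\ell_i$, which is at most
$mN$.

Finally, the state reached after placing $p$ is safe. We use in
turn~\eqref{eq:inv} with $\max_i\ell_i\le3k^2$, then~\eqref{eq:safe} with
$r\le2$, and then Lemma~\ref{le:opt} with~\eqref{eq:unit}:
\[
C_{max}\ \le\ u\big(\max_i\ell_i+5k\big)\ \le\ r\,uH(s)+13ku
\ \le\ (r+52/k)\,\OPT.\qedhere
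\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For each $r\in\{0,1/k,2/k,\dots,2\}$, compute $W_K$ and test whether it
contains $s_0$. The test succeeds for $r=2$ by Lemma~\ref{le:adv}, since
list scheduling is $2$-competitive. It fails for $r=0$ by
Lemma~\ref{le:alg}, since $52/k<1$. Take the least $r$ for which it
succeeds, and let $\rho=r-1/k$. Lemma~\ref{le:adv} with target $\rho$
gives the first property, and so $\rho\le\rho^*$. Lemma~\ref{le:alg} with
target $r$ gives an algorithm $A$ of ratio at most
$$\rho+53/k\ \le\ \rho+\epsilon\ \le\ (1+\epsilon)\rho^*.$$
The time bounds follow by working with types instead of states, as
Appendix~\ref{ap:time} spells out.
\end{proof}

\section{Concluding Remarks}

The first property in Theorem~\ref{th:main} is the uniform threshold
of~\cite{CYZ}, in the form established there (Section~4 and
Appendix~E.1). Short lists force nearly $\rho^*$ against every algorithm.
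They need not reveal the ratio of a given suboptimal algorithm, which may
behave well on its first $K$ jobs and badly afterwards. We have not
treated the extensions in~\cite{CYZ} to unrelated machines, to other
objectives and to bounded job sizes.

We made no effort to optimize constants, and the game is still far too
large to improve the numerical bounds on $\rho^*$. It would be
interesting to know whether the exponent of $m$ can be made independent
of $\epsilon$.

\appendix

\section{Bounding the running time}\label{ap:time}

We first tabulate $\OPT(B)$ for all multisets $B$ with at most $mN$
entries from $\{k,\dots,N\}$. By~\eqref{eq:count} there are at most $K$
of them. They include the multiset of any feasible state, even after one
more release. We have $\OPT(B)=F_m(B)$, where $F_1(B)$ is the sum of $B$
and
$$F_j(B)=\min_{B'\subseteq B}\max\{F_1(B'),\,F_{j-1}(B\setminus B')\}.$$
This takes time $K^{O(1)}$ and lets us evaluate $H$.

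We store each $W_t$ as a sorted list of types, writing a type as a state
with sorted loads. To find $W_0$, we test the at most $K$ types with
loads at most $3N$ and with $B$ in the table. For each of the $2k+1$
targets there are then $K$ rounds. A round inspects at most $K$ types,
each with at most $N+1$ moves, and each move has at most $m$ outcomes.
The total time is $K^{O(1)}=m^{O(1/\epsilon^2)}$.

The algorithm $A$ plays a move by looking up at most $m$ outcomes in the
list for $W_K$. With binary search this takes time polynomial in $m$ and
$N$. Each job causes at most $mN$ releases. Since $Nu$ starts at $p_1$
and stays below $4\LB$, the whole list causes at most $\log_2(4\LB/p_1)$
doublings, where $\LB$ is taken at the end of the list. This number, and
the length of every number computed, is polynomial in $m$, $1/\epsilon$
and the encoding length of the list.

\end{document}
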